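\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\sl Proof.}\ }
\newcommand{\eop}{\nobreak\ \hfill$\Box$\medbreak}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\com}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{The Spin Model Attached to a Jones Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A construction of Nomura and Yamada places each four-weight spin model of
order $n$, up to odd-gauge equivalence, inside a symmetric spin model $V$
of order $4n$. Chan studied $V$ using Jones pairs. She conjectured that its
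Nomura algebra has dimension $4r$, where $r$ is the dimension of the Nomura
algebra of the four-weight model.

We show that one of the two type-III conditions of a four-weight spin model
is enough to construct $V$. We prove that the order $4n$ is best possible
for every $n$. When $16$ divides $n$, it remains best possible if all gauge
transformations are allowed. We also determine the dimension of the Nomura
algebra of $V$. It lies between $3r$ and $4r$, and the conjecture is false
even up to gauge equivalence.

Our method also shows that there are finitely many spin models of order $N$
if and only if $4$ does not divide $N$.
\end{abstract}

\section{Introduction}

We state our results in Section~\ref{Overview} and relate them to earlier
work in Section~\ref{History}.

\subsection{Overview}
\label{Overview}

Our subject is the spin model of order $4n$ attached to a four-weight spin
model of order $n$. We begin with the definitions.

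All matrices are complex. We write $\circ$ for the Schur (entrywise)
product, $M^{(-)}$ for the Schur inverse of $M$, and $J$ for the matrix of
all ones. An $N\times N$ matrix $W$ is {\sl type II} if $WW^{(-)T}=NI$. It
is a {\sl spin model} with loop variable $d_0=\pm\sqrt N$ if it is type II
and
\begin{equation}
\label{typeIII}
\sum_{x}\frac{W_{k,x}W_{x,i}}{W_{j,x}}=d_0\,\frac{W_{k,i}}{W_{j,i}W_{j,k}}
\qquad\text{for all } i,j,k.
\end{equation}
The usual conditions on the diagonal and on the row and column sums follow
from these \cite[Lemmas 5.1.1 and 5.1.2]{Chan}.

Let $A$ and $B$ be $n\times n$ matrices that are invertible and Schur
invertible. They form an {\sl invertible one-sided Jones pair} if
\[
A\,(Ae_i\circ Be_j)=B_{i,j}\,(Ae_i\circ Be_j)\qquad\text{for all } i,j.
\]
If $(A,B^T)$ has this property too, then $(A,B)$ is an {\sl invertible Jones
pair}. Throughout, $d^2=n$. Invertible Jones pairs are equivalent to
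four-weight spin models, with $W_1=dA$ and $W_4=B$, and the two one-sided
conditions are the two type-III conditions \cite{CGM}. A {\sl gauge
transformation} replaces $(A,B)$ by $(\lambda DAD^{-1},\lambda BP)$, where
$\lambda\neq0$, the matrix $D$ is invertible and diagonal, and $P$ is a
permutation matrix. It is {\sl odd} if $\lambda=1$ and $P=I$. An odd gauge
transformation makes $A$ symmetric, and does not change $B$.

Given symmetric matrices $A$ and $C$, define
\begin{equation}
\label{V}
V=\begin{pmatrix}
dA&-dA&B^{(-)}&B^{(-)}\\
-dA&dA&B^{(-)}&B^{(-)}\\
B^{(-)T}&B^{(-)T}&dC&-dC\\
B^{(-)T}&B^{(-)T}&-dC&dC
\end{pmatrix}.
\end{equation}
The main theorem of Chan's thesis \cite[Theorems 6.2.9 and 6.2.10]{Chan}
treats an invertible Jones pair $(A,B)$ with $C=A$. It shows that $V$ is a
spin model and gives a partial description of its Nomura algebra $\cN_V$.
With $r=\dim\cN_A$, Section~6.8 of the thesis records the bounds
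$3r\le\dim\cN_V\le 3r+n$ and conjectures that $\dim\cN_V=4r$.

We improve this theorem in three ways.
\begin{enumerate}[(a)]
\item {\sl The hypothesis.} For every invertible one-sided Jones pair
$(A,B)$ with $A$ symmetric, there is a symmetric matrix $C$ such that $V$ is
a spin model (Theorems~\ref{thm_C} and \ref{thm_V}).
\item {\sl The order.} For every such pair and all but finitely many
$\lambda$, no spin model of order less than $4n$ has $(\lambda B)^{(-)}$ as
a submatrix. If $16$ divides $n$, there is an invertible Jones pair for
which the same holds after every gauge transformation
(Theorem~\ref{thm_Optimal}).
\item {\sl The dimension.} We have
\[
\dim\cN_V=3r+\dim\ker(\Phi^4-n^6),
\]
where $\Phi$ is an explicit operator on a space of dimension at most $r$
(Theorem~\ref{thm_Dim}). Both $3r$ and $4r$ occur. There are invertible
Jones pairs with $\dim\cN_V=3r$ after every gauge transformation
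(Theorem~\ref{thm_Counter}).
\end{enumerate}
Part (b) rests on a structure theorem that applies to all spin models. From
it we also obtain the dimension of the variety of spin models of each order
(Theorem~\ref{thm_Variety}).

\subsection{Spin Models and Association Schemes}
\label{History}

Jones \cite{Jones} introduced symmetric spin models as a source of link
invariants. Kawagoe, Munemasa and Watatani \cite{KMW} removed the symmetry
condition, and Bannai and Bannai \cite{BB} defined four-weight spin models.
Jaeger \cite{Jaeger} classified their gauge transformations. The algebra
$\cN_W$ is due to Nomura \cite{NAlg}, and its theory was developed by Jaeger,
Matsumoto and Nomura \cite{JMN}.

Nomura \cite{NTwist} found the spin model (\ref{V}) for invertible Jones
pairs in which both matrices are symmetric, with $C=A$. Yamada \cite{Yamada}
showed that $B$ need not be symmetric. Chan \cite{Chan} and Chan and Godsil
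\cite{CG} gave new proofs and analysed $\cN_V$. In particular, they found a
subspace of $\cN_V$ of dimension $3r$, which is shown in \cite{CG} to be a
Bose-Mesner algebra.

Jones pairs were introduced by Chan, Godsil and Munemasa \cite{CGM}, who
proved that much of the theory of four-weight spin models extends to
one-sided pairs. The constructions of $V$ cited above use both sides.

\subsection{Directory}

Section~\ref{Background} lists the known results that we need. In
Section~\ref{OneSided} we construct $C$ and $V$, and we give a family of
Jones pairs that supplies our extremal examples. Section~\ref{Order} treats
the order of $V$, and Section~\ref{Algebra} treats its Nomura algebra. These
two sections are independent of each other. We close with two questions that
we have not answered.

\section{Nomura Algebras and Jones Pairs}
\label{Background}

Suppose $A$ is invertible and $B$ is Schur invertible. The {\sl Nomura
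algebra} $\cN_{A,B}$ consists of the matrices $R$ that have every vector
$Ae_i\circ Be_j$ as an eigenvector. The corresponding eigenvalue is the
$(i,j)$-entry of $\Theta_{A,B}(R)$. The map $\Theta_{A,B}$ is injective and
turns products into Schur products. Its image $\cN'_{A,B}$ has a basis of
$01$-matrices that sum to $J$ \cite[Section 2.1]{Chan}. When $B=A^{(-)}$ we
write $\cN_A$ and $\Theta_A$.

A {\sl Bose-Mesner algebra} is a commutative algebra of matrices that
contains $I$ and $J$ and is closed under the transpose and the Schur
product. It has a basis of $01$-matrices. Hence its members are normal, and
their spectral projections have algebraic entries.

\begin{lemma}[\cite{JMN}]
\label{lem_JMN}
If $W$ is type II, then $\cN_W$ is a Bose-Mesner algebra and $\Theta_W$ is a
bijection from $\cN_W$ to $\cN_{W^T}$. If $W$ is a spin model, then
$W\in\cN_W=\cN_{W^T}$. \eop
\end{lemma}

The next lemma is from \cite{CGM}; see also \cite[Chapter 4 and Section
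3.8]{Chan}. For four-weight spin models, the statements on gauge
transformations are due to Jaeger \cite{Jaeger}, and the equality of the
Nomura algebras is due to Bannai, Guo and Huang (see \cite{Ban}).

\begin{lemma}
\label{lem_CGM}
Let $(A,B)$ be an invertible one-sided Jones pair.
\begin{enumerate}[(a)]
\item Both $A$ and $B$ are type II, and $A$ has constant diagonal.
\item The pair $(A^{-1},B^{(-)})$ is an invertible one-sided Jones pair. So
is every gauge transform of $(A,B)$.
\item The matrices $A'$ for which $(A',B)$ is an invertible one-sided Jones
pair are the matrices $DAD^{-1}$ with $D$ diagonal. At least one of them is
symmetric.
\item We have $BB^T\in\cN_A=\cN_{A^T}=\cN_B$ and
$\cN_{A,B}=A\circ\cN_A$. \eop
\end{enumerate}
\end{lemma}

With $D_j=\diag(Be_j)$, the one-sided condition says that
\begin{equation}
\label{braid}
AD_jA=D_jAD_j\qquad\text{for all } j.
\end{equation}
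We often use this in the forms
\begin{equation}
\label{braid2}
A^{-1}D_jA=D_jAD_j^{-1},\qquad AD_jA^{-1}=D_j^{-1}AD_j,
\end{equation}
or their inverses. In particular, $D_j$ is similar to $A$. The following is
\cite[Lemma 4.2.3]{Chan}, written entrywise.

\begin{lemma}
\label{lem_Star}
Suppose $B$ is type II, and $A$ is invertible and Schur invertible. Then
$(A,B)$ is an invertible one-sided Jones pair if and only if
\[
\frac1n\sum_j\frac{B_{x,j}B_{z,j}}{B_{y,j}}=\frac{A_{x,y}A_{y,z}}{A_{x,z}}
\qquad\text{for all } x,y,z.
\]
\end{lemma}
\pf The $(x,z)$-entry of (\ref{braid}) reads
$\sum_yA_{x,y}A_{y,z}B_{y,j}=A_{x,z}B_{x,j}B_{z,j}$. Regard this as an
equation between row vectors indexed by $j$, and multiply it by
$B^{-1}=n^{-1}B^{(-)T}$. \eop

Kronecker products of invertible Jones pairs are invertible Jones pairs
\cite[Section 4.1]{Chan}. For each $n$, the Potts model
$W=-u^3I+u^{-1}(J-I)$ with $-u^2-u^{-2}=d$ gives an invertible Jones pair
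$(d^{-1}W,W^{(-)})$. Its matrices are symmetric and have algebraic entries.
We call it a {\sl Potts pair}.

\section{One-Sided Jones Pairs}
\label{OneSided}

We show that if $B$ is the second matrix of an invertible one-sided Jones
pair, then so is $B^T$. This provides the block $C$ of $V$.

\subsection{The Third Matrix}

Let $(A,B)$ be an invertible one-sided Jones pair, and put
\[
T(j,l,m)=\tr(D_jD_l^{-1}D_m)=\sum_x\frac{B_{x,j}B_{x,m}}{B_{x,l}}.
\]

\begin{lemma}
\label{lem_Cocycle}
The numbers $T(j,l,m)$ are non-zero, and
\[
T(j,l,m)\,T(j,m,p)=T(j,l,p)\,T(l,m,p).
\]
\end{lemma}
\pf Since $A$ is type II, any diagonal matrices $X$ and $Y$ satisfy
\[
\tr(XAYA^{-1})=n^{-1}\tr(X)\tr(Y).
\]
Using this together with (\ref{braid}) and (\ref{braid2}), we get
\begin{align*}
n^{-1}T(j,l,m)\,T(j,m,p)
&=\tr\bigl(D_l^{-1}(D_jAD_j)D_p(D_m^{-1}A^{-1}D_m)\bigr)\\
&=\tr\bigl(D_l^{-1}(AD_jA)D_p(AD_m^{-1}A^{-1})\bigr)\\
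&=\tr\bigl((A^{-1}D_l^{-1}A)D_j(AD_pA)D_m^{-1}\bigr)\\
&=\tr\bigl((D_lA^{-1}D_l^{-1})D_j(D_pAD_p)D_m^{-1}\bigr)\\
&=n^{-1}T(j,l,p)\,T(l,m,p).
\end{align*}
Similarly, for $X=D_jD_l^{-1}D_m$,
\begin{align*}
n^{-1}\tr(X)\tr(X^{-1})
&=\tr\bigl(D_l^{-1}(D_jAD_j^{-1})D_l(D_m^{-1}A^{-1}D_m)\bigr)\\
&=\tr\bigl((A^{-1}D_l^{-1}A^{-1})D_j(AD_lA)D_m^{-1}\bigr)\\
&=\tr\bigl((D_l^{-1}A^{-1}D_l^{-1})D_j(D_lAD_l)D_m^{-1}\bigr)\\
&=\tr(D_jAD_m^{-1}A^{-1})=n^{-1}\tr(A)\tr(A^{-1}).
\end{align*}
If $a$ is the diagonal entry of $A$, then $\tr(A)=na$ and
$\tr(A^{-1})=a^{-1}$. Hence $\tr(X)\neq0$. \eop

\begin{theorem}
\label{thm_C}
If $(A,B)$ is an invertible one-sided Jones pair, then so is
$(B^TD_1B^{-T},B^T)$. Consequently there is a symmetric matrix $C$, similar
to $A$, such that $(C,B^T)$ is an invertible one-sided Jones pair.
\end{theorem}
\pf The matrix $C_0=B^TD_1B^{-T}$ is similar to $A$, and its $(j,l)$-entry
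is $n^{-1}T(j,l,1)$. By Lemma~\ref{lem_Cocycle} with $p=1$, it is Schur
invertible and
\[
\frac1n\,T(j,l,m)=\frac{(C_0)_{j,l}(C_0)_{l,m}}{(C_0)_{j,m}}.
\]
This is the condition of Lemma~\ref{lem_Star} for the pair $(C_0,B^T)$. Now
Lemma~\ref{lem_CGM}(c) gives $C$. \eop

It follows that every row of $B$, as well as every column, lists the
eigenvalues of $A$ with their multiplicities.

We call $(A,B,C)$ a {\sl Jones triple} if $A$ and $C$ are symmetric and both
$(A,B)$ and $(C,B^T)$ are invertible one-sided Jones pairs. Up to odd-gauge
equivalence, every invertible one-sided Jones pair extends to a Jones
triple. For an invertible Jones pair we may take $C=A$.

\subsection{Nomura's Extension}

We index the rows and columns of $V$ by triples $(\alpha,s,x)$, with
$\alpha,s\in\mathbb Z_2$ and $1\le x\le n$. Then
\[
V_{(\alpha,s,x),(\beta,t,y)}=(-1)^{(1+\alpha+\beta)(s+t)}\,V^{\alpha\beta}_{x,y},
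\]
where $V^{00}=dA$, $V^{01}=B^{(-)}$, $V^{10}=B^{(-)T}$ and $V^{11}=dC$.

\begin{theorem}
\label{thm_V}
If $(A,B,C)$ is a Jones triple, then $V$ is a symmetric spin model with loop
variable $2d$.
\end{theorem}
\pf Consider the sum of
$V_{(\alpha,s,x),(\gamma,u,z)}/V_{(\beta,t,y),(\gamma,u,z)}$ over
$(\gamma,u,z)$. The sum over $u$ vanishes unless $\alpha=\beta$. In that
case the sum over $z$ vanishes unless $x=y$, and then the sum over $\gamma$
vanishes unless $s=t$. So $V$ is type II.

In (\ref{typeIII}), let $k,i,j$ be $(\alpha_\mu,s_\mu,x_\mu)$ for
$\mu=1,2,3$, and let the summation index be $(\gamma,u,z)$. The sum over $u$
vanishes unless $\gamma=1+\alpha_1+\alpha_2+\alpha_3$. For this $\gamma$ it
contributes the factor
\[
2\,(-1)^{s_1(\alpha_2+\alpha_3)+s_2(\alpha_1+\alpha_3)+s_3(\alpha_1+\alpha_2)},
\]
and the same sign appears on the right. It remains to check that
\[
\sum_z\frac{V^{\alpha_1\gamma}_{x_1,z}V^{\alpha_2\gamma}_{x_2,z}}
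{V^{\alpha_3\gamma}_{x_3,z}}
=d\,\frac{V^{\alpha_1\alpha_2}_{x_1,x_2}}
{V^{\alpha_1\alpha_3}_{x_1,x_3}V^{\alpha_2\alpha_3}_{x_2,x_3}}.
\]
This equation is symmetric in the subscripts $1$ and $2$. Adding $1$ to
every $\alpha_\mu$ amounts to replacing $(A,B,C)$ by the Jones triple
$(C,B^T,A)$. So there are three cases for $(\alpha_1,\alpha_2,\alpha_3)$.
For $(0,0,1)$, the equation is the $(x_1,x_2)$-entry of (\ref{braid}) with
$j=x_3$. For $(0,1,0)$, it is the $(x_1,x_3)$-entry of
$AD_j^{-1}A^{-1}=D_j^{-1}A^{-1}D_j$ with $j=x_2$. For $(0,0,0)$, it is
Lemma~\ref{lem_Star} for the pair $(A^{-1},B^{(-)})$. \eop

\subsection{A Family of Jones Pairs}

Let $G=\mathbb Z_2^m$ and $k=2^m$. Given $f:G\to\com\setminus\{0\}$, define
symmetric matrices of order $k^2$, indexed by $G\times G$, by
\[
(B_f)_{(a,s),(c,u)}=f(a+c)\,(-1)^{(a+c)\cdot(s+u)},\qquad A_f=k^{-1}B_f.
\]
The signs follow the pattern of Nomura's extension, and the factor $f$ is a
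deformation of the kind used by Di\c t\u a \cite{Dita} for complex Hadamard
matrices. In the terminology of \cite{BB}, the resulting four-weight spin
models have pseudo-Jones type.

\begin{lemma}
\label{lem_Family}
For every $f$, the pair $(A_f,B_f)$ is an invertible Jones pair.
\end{lemma}
\pf Write $B=B_f$ and $z=(e,v)$. In $\sum_zB_{(a,s),z}/B_{(c,u),z}$, the sum
over $v$ vanishes unless $a=c$, and then the sum over $e$ vanishes unless
$s=u$. So $B$ is type II.

Let $x_\mu=(a_\mu,s_\mu)$. In $\sum_zB_{x_1,z}B_{x_2,z}B_{x_3,z}$, the sum
over $v$ vanishes unless $e=a_1+a_2+a_3$. Hence
\[
\sum_zB_{x_1,z}B_{x_2,z}B_{x_3,z}=k\,B_{x_1,x_2}B_{x_1,x_3}B_{x_2,x_3},
\]
which is (\ref{braid}). Since $B$ is symmetric, both one-sided conditions
hold. \eop

\section{The Order of the Extension}
\label{Order}

To bound the order of a spin model that contains $B^{(-)}$, we differentiate
its entries. The point is that its spectral projections have algebraic
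entries, so their derivatives vanish. This is in the spirit of Ocneanu
rigidity for fusion categories \cite{ENO}, although we use nothing from that
theory.

\subsection{Derivations}

A {\sl derivation} of $\com$ is an additive map $\partial:\com\to\com$ with
$\partial(ab)=a\,\partial b+b\,\partial a$. It vanishes on algebraic
numbers, and its values on a finite algebraically independent set can be
prescribed arbitrarily. We apply it to matrices entrywise.

Fix a derivation $\partial$ and an $N\times N$ spin model $W$, not
necessarily symmetric. In this subsection we put
\[
U=d_0^{-1}W,\qquad D_j=\diag(W_{j,1}^{-1},\ldots,W_{j,N}^{-1}),
\]
so that (\ref{typeIII}) becomes $UD_jU=D_jUD_j$. We also define
\[
\Lambda=\partial W\circ W^{(-)},\qquad M=U^{-1}\partial U,\qquad
L_j=D_j^{-1}\partial D_j=-\diag(\Lambda_{j,1},\ldots,\Lambda_{j,N}).
\]
Let $U=\sum_\theta\theta E_\theta$ be the spectral decomposition of $U$. By
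Lemma~\ref{lem_JMN} we have $\partial E_\theta=0$. Therefore
\begin{equation}
\label{M}
M=\sum_\theta\frac{\partial\theta}{\theta}\,E_\theta,\qquad
UM=MU=\Lambda\circ U.
\end{equation}

\begin{lemma}
\label{lem_Commute}
For each $j$, we have $D_jMD_j^{-1}=U^{-1}L_jU$. Moreover $U^2$ and $M$
commute with $L_j$, and $D_j^2$ commutes with $M$.
\end{lemma}
\pf We drop the subscript $j$. The braid relation gives
\[
(DU)^{-1}U(DU)=D=(UD)U(UD)^{-1}.
\]
So both of these conjugations take $E_\theta$ to the spectral projection
$F_\theta$ of $D$, which is a diagonal $01$-matrix. As
$L=\sum_\theta(\partial\theta/\theta)F_\theta$, both take $M$ to $L$. Thus
\begin{equation}
\label{conj}
DMD^{-1}=U^{-1}LU,\qquad D^{-1}MD=ULU^{-1}.
\end{equation}
Applying $\partial$ to $E_\theta(DU)=(DU)F_\theta$, we see that
\[
\partial(DU)\,(DU)^{-1}=L+DMD^{-1}=L+U^{-1}LU
\]
commutes with every $E_\theta$, and hence with $U$. This says that
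$U^{-2}LU^2=L$.

The number $\partial\theta/\theta$ is unchanged when $\theta$ is replaced by
$-\theta$. So $M$ is a polynomial in $U^2$, and it commutes with $L$.
Finally, the two right-hand sides in (\ref{conj}) are now equal, so $D^2$
commutes with $M$. \eop

Call two indices equivalent if the corresponding columns of $\Lambda$ are
equal, and call the equivalence classes {\sl cells}. Expanding $W$ in the
$01$-basis of $\cN_W$ shows that $\Lambda\in\cN_W$. Hence $\Lambda$ is
normal, and $\Lambda(e_x-e_y)=0$ if and only if $\Lambda^T(e_x-e_y)=0$. So
for cells $b$ and $c$, the matrix $\Lambda$ takes a single value
$\Lambda_{b,c}$ on $b\times c$.

Let $\Pi_c$ be the diagonal $01$-matrix supported on $c$, and let
$\Pi'_c=U^{-1}\Pi_cU$. Since $W$ is type II,
\begin{equation}
\label{Pi}
(\Pi'_c)_{y,y'}=\frac1N\sum_{z\in c}\frac{W_{z,y'}}{W_{z,y}}.
\end{equation}
The matrices $\Pi_c$ span the algebra $\cL$ generated by $I$ and the $L_j$.
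The matrices $\Pi'_c$ span $\cL'=U^{-1}\cL U$. By Lemma~\ref{lem_Commute},
the algebra $\cL'$ also equals $U\cL U^{-1}$, and it is generated by $I$ and
the matrices $D_jMD_j^{-1}$.

\begin{lemma}
\label{lem_Algebras}
Each member of $\cL'$ commutes with $M$, with every member of $\cL$, and
with every member of $D_j\cL'D_j^{-1}$ for all $j$.
\end{lemma}
\pf The matrix $M$ commutes with $U$ and with $\cL$, and so with $\cL'$. The
generators $D_jMD_j^{-1}$ of $\cL'$ commute with $\cL$, because $M$ and
$D_j$ do. Now conjugate the commuting algebras $\cL$ and
$\cL'=U\cL U^{-1}$ by $UD_j$. The first becomes $\cL'$. Since
$UD_jU=D_jUD_j$, the second becomes $D_j\cL'D_j^{-1}$. \eop

\begin{theorem}
\label{thm_Structure}
The cells can be identified with the elements of an elementary abelian
$2$-group $\Gamma$ so that the following hold.
\begin{enumerate}[(a)]
\item Every cell has $N/|\Gamma|$ elements. If $R$ and $S$ are unions of
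cells, then the submatrix of $W$ with rows $R$ and columns $S$ has rank
$|R||S|/N$. In particular, $|\Gamma|^2$ divides $N$.
\item There are a function $\ell:\Gamma\to\com$ and an element $w\in\Gamma$
such that $\Lambda_{b,c}=\ell(b+c)$ and $\ell(c+w)=-\ell(c)$ for all
$b,c\in\Gamma$.
\end{enumerate}
\end{theorem}
\pf Let $\Pi_R$ and $\Pi'_R$ denote the sums of $\Pi_c$ and of $\Pi'_c$ over
the cells in $R$. By Lemma~\ref{lem_Algebras}, the matrix
$\Pi'_R\Pi_S=U^{-1}\Pi_RU\Pi_S$ is idempotent. By (\ref{Pi}) its trace is
$|R||S|/N$. This proves the rank formula.

Join $x$ and $y$ if $M_{x,y}\neq0$ or $M_{y,x}\ne0$, and let $\kappa$ be a
connected component of the resulting graph. Since $M$ commutes with $\cL$,
the set $\kappa$ lies in a single cell, which we call $w$. The matrices $M$
and $D_j$ leave the coordinate subspace $\com^\kappa$ invariant, and hence
so does $\cL'$.

Suppose $M_{x,y}\neq0$. The vector $v=We_y\circ W^{(-)}e_x$ is an
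eigenvector of $\Lambda^T\in\cN_W$, and
\[
(\Lambda^Tv)_y=\sum_z\frac{\Lambda_{z,y}W_{z,y}}{W_{z,x}}=NM_{x,y}\neq0.
\]
So $v$ lies in the column space of $\Lambda^T$, and is constant on cells.
Taking products along paths, we see that $W_{z,x}/W_{z,y}$ depends only on
the cell of $z$ whenever $x,y\in\kappa$. Fix $x\in\kappa$. For each cell $c$
define $g_c\in\com^\kappa$ by
\[
g_c(y)=W_{z,x}/W_{z,y}\qquad(z\in c).
\]
Note that $g_c(x)=1$. By (\ref{Pi}), the restriction of $\Pi'_c$ to
$\com^\kappa$ has entries $|c|N^{-1}g_c(y)/g_c(y')$. So it is an idempotent
of rank one, with image spanned by $g_c$. These idempotents are mutually
orthogonal and sum to the identity. Therefore the vectors $g_c$ form a basis
of $\com^\kappa$, and $|\kappa|$ is the number of cells. Taking traces gives
$|c|=N/|\kappa|$.

If $j$ lies in the cell $b$, then $D_j$ acts on $\com^\kappa$ as a multiple
of $\diag(g_b)$. By Lemma~\ref{lem_Algebras}, the idempotent
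$D_j\Pi'_cD_j^{-1}$ commutes with $\cL'$. So the vector $g_b\circ g_c$,
which spans its image in $\com^\kappa$, is a multiple of some $g_e$.
Evaluating at $x$ shows that it equals $g_e$. Since $D_j^2$ commutes with
$M$, its diagonal is constant on $\kappa$, and so $g_b\circ g_b$ is the
vector of all ones. Hence the rule $g_{b+c}=g_b\circ g_c$ makes the set of
cells into an elementary abelian $2$-group $\Gamma$. A submatrix formed from
two cells has rank $N/|\Gamma|^2$, so (a) is proved.

As $M$ commutes with $\cL'$, there are scalars $\ell(c)$ with
$Mg_c=-\ell(c)g_c$. For $j\in b$, apply both sides of
\[
D_jMD_j^{-1}=U^{-1}L_jU=-\sum_e\Lambda_{b,e}\Pi'_e
\]
to $g_c$. This gives $\Lambda_{b,c}=\ell(b+c)$. Finally, $g_c$ is fixed by
$\Pi_w$ and by $\Pi'_c$, so $Ug_c=\Pi_cU\Pi_wg_c$. By (\ref{M}),
\[
-\ell(c)\,Ug_c=\Pi_c(UM)\Pi_wg_c=\Pi_c(\Lambda\circ U)\Pi_wg_c
=\Lambda_{c,w}\,Ug_c.
\]
Thus $\ell(c+w)=-\ell(c)$. \eop

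\subsection{The Lower Bound}

We allow the rows and the columns of a submatrix to be taken in any order.

\begin{lemma}
\label{lem_Lower}
Let $(A,B)$ be an invertible one-sided Jones pair of order $n$, and let
$\theta_1,\ldots,\theta_n$ be the eigenvalues of $A$. Suppose that for some
derivation $\partial$, the multiset $\{\partial\theta_i/\theta_i\}$ is not
invariant under negation. Then every spin model having $B^{(-)}$ as a
submatrix has order at least $4n$.
\end{lemma}
\pf Let $W$ be such a spin model, of order $N$. Let $\Lambda_0$ be the
submatrix of $\Lambda$ in the position of $B^{(-)}$. Let $R$ be the union of
the cells that meet its set of rows, and let $S$ be the union of the cells
that meet its set of columns.

By the remark after Theorem~\ref{thm_C}, each row and each column of
$\Lambda_0$ lists the numbers $-\partial\theta_i/\theta_i$. So no row of
$\Lambda_0$ is the negative of a row of $\Lambda_0$. By
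Theorem~\ref{thm_Structure}(b), there is no cell $c$ such that both $c$ and
$c+w$ lie in $R$. Hence $|R|\le N/2$, and likewise $|S|\le N/2$. Since
$B^{(-)}$ is invertible, Theorem~\ref{thm_Structure}(a) gives
\[
n\le |R||S|/N\le N/4.
\]
\eop

\begin{theorem}
\label{thm_Optimal}
\begin{enumerate}[(a)]
\item Let $(A,B)$ be an invertible one-sided Jones pair of order $n$. For
all but finitely many $\lambda\ne0$, the least order of a spin model having
$(\lambda B)^{(-)}$ as a submatrix is $4n$.
\item If $16$ divides $n$, there is an invertible Jones pair of order $n$
such that, for each of its gauge transforms $(A',B')$, the least order of a
spin model having $(B')^{(-)}$ as a submatrix is $4n$.
\end{enumerate}
\end{theorem}
\pf In both cases the order $4n$ is attained, by Theorems~\ref{thm_C} and
\ref{thm_V}.

(a) Suppose $\det(\lambda A)$ is transcendental, and choose $\partial$ that
does not vanish on it. The multiset in Lemma~\ref{lem_Lower}, formed for
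$(\lambda A,\lambda B)$, has a non-zero sum. So the lemma applies. Thus only
countably many $\lambda$ admit a spin model of order less than $4n$. By
Chevalley's theorem these $\lambda$ form a constructible subset of $\com$,
and a countable constructible set is finite.

(b) Let $k=4$. Let $f(0)=t$ be transcendental, and let $f(a)=1$ for
$a\neq0$. Take the Kronecker product $(A,B)$ of $(A_f,B_f)$ with a Potts
pair of order $n/16$, and choose $\partial$ with $\partial t=t$. Suppose
$B'=\lambda BP$, and put $\mu=\partial\lambda/\lambda$. Reading the
eigenvalues of $A'$ from a column of $B'$, we find that the multiset in
Lemma~\ref{lem_Lower} consists of $n/4$ copies of $\mu+1$ and $3n/4$ copies
of $\mu$. Invariance under negation would force $\mu+1=0$ and $\mu=0$. \eop

Potts pairs exist for all $n$. So by (a), there is no $n$ for which the
order $4n$ in Chan's theorem can be lowered. The four-weight spin models in
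(b) are, in particular, not gauge equivalent to any that come from spin
models.

\subsection{Families of Spin Models}

The spin models of order $N$ form a locally closed set of matrices, defined
over the algebraic numbers.

\begin{theorem}
\label{thm_Variety}
Let $4^\nu$ be the largest power of $4$ that divides $N$. If $\nu=0$, there
are finitely many spin models of order $N$. Otherwise they form a variety of
dimension $2^{\nu-1}$.
\end{theorem}
\pf If the dimension is $\tau$, then some spin model of order $N$ has
algebraically independent entries $t_1,\ldots,t_\tau$. Choose $\partial$
with $\partial t_j=jt_j$ for $j=1,\ldots,\tau$. By
Theorem~\ref{thm_Structure}, the function $\ell$ takes the values
$\pm1,\ldots,\pm\tau$, and so $2\tau\le|\Gamma|\le2^\nu$. In particular
$\tau=0$ when $\nu=0$.

For $\nu\ge1$, let $k=2^{\nu-1}$ and form the Kronecker product of
$(A_f,B_f)$ with a Potts pair of order $N/4^\nu$. Theorem~\ref{thm_V} gives
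a spin model of order $N$ that depends injectively on the $k$ values of $f$.
\eop

\begin{corollary}
There are finitely many gauge equivalence classes of four-weight spin models
of order $n$ if and only if $4$ does not divide $n$.
\end{corollary}
\pf The construction of $V$ embeds the set of invertible Jones pairs with
$A$ symmetric in the variety of spin models of order $4n$. If $4$ does not
divide $n$, this set therefore has dimension at most one. It is a disjoint
union of the irreducible curves $\{(\lambda A,\lambda B):\lambda\ne0\}$, so
there are finitely many such curves.

If $4$ divides $n$, take the Kronecker product of $(A_f,B_f)$ for $k=2$ with
a Potts pair. Gauge transformations preserve the finite set of ratios of
entries of $B$, while $f(0)/f(1)$ is arbitrary. \eop

\section{The Nomura Algebra of $V$}
\label{Algebra}

Throughout this section, $(A,B,C)$ is a Jones triple and $r=\dim\cN_A$. By
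Lemma~\ref{lem_CGM}(d), the algebras $\cN_{A,B}$ and $\cN'_{A,B}$ have
dimension $r$, and $\cN_{A,B}$ is closed under the transpose.

We split $\cN_V$ into four subspaces. When $C=A$, these correspond to the
matrices $F$, $R$, $G$ and $H$ of \cite[Theorem 6.2.9]{Chan}. The first
three are determined there and in \cite{CG}. The fourth was left open, and
we begin with the operator that describes it.

\subsection{The Operator $\Phi$}

Define the vectors
\[
p_{xy}=Ae_x\circ Be_y,\qquad q_{xy}=B^Te_x\circ Ce_y.
\]
The next lemma is a variant of the Exchange Lemma of \cite{CGM}.

\begin{lemma}
\label{lem_Exchange}
For $n\times n$ matrices $H$ and $S$, the following statements are
equivalent. Each is required to hold for all $x$ and $y$.
\[
\begin{array}{llll}
\text{(a)}& Hq_{xy}^{(-)}=S_{x,y}\,p_{xy},\qquad&
\text{(b)}& S^Tp_{xy}=nH_{x,y}\,q_{xy}^{(-)},\\[4pt]
\text{(c)}& Sq_{xy}=nH_{x,y}\,p_{xy}^{(-)},&
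\text{(d)}& H^Tp_{xy}^{(-)}=S_{x,y}\,q_{xy}.
\end{array}
\]
\end{lemma}
\pf Statement (a) says that for all $w$, $x$ and $y$,
\begin{equation}
\label{entry}
\sum_z\frac{H_{w,z}}{B_{x,z}C_{z,y}}=S_{x,y}A_{w,x}B_{w,y}.
\end{equation}
Multiplying by $B_{x,z'}$ and summing over $x$ gives (b). Multiplying
instead by $C_{z',y}$ and summing over $y$ gives
\[
\sum_yS_{x,y}B_{w,y}C_{y,z'}=\frac{nH_{w,z'}}{A_{x,w}B_{x,z'}},
\]
which is (c). Dividing this equation by $B_{w,y'}$ and summing over $w$
gives (d). Each step is reversible, because $B$ and $C$ are type II. \eop

Let $\cH$ be the space of matrices $H$ for which some $S$ satisfies these
conditions. We write $\Phi(H)=S$ and $h=\dim\cH$.

\begin{lemma}
\label{lem_Phi}
The map $\Phi$ is an automorphism of $\cH$, and $\Phi^4$ is diagonalizable.
Moreover $h\le r$.
\end{lemma}
\pf Write $\Theta=\Theta_{A,B}$. Let $H\in\cH$ and $R\in\cN_{A,B}$. Parts
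(a) and (b) of Lemma~\ref{lem_Exchange}, respectively, show that $RH$ and
$\Theta(R)\circ H$ lie in $\cH$, and that
\begin{equation}
\label{module}
\Phi(RH)=\Theta(R)\circ\Phi(H),\qquad \Phi(\Theta(R)\circ H)=R^T\Phi(H).
\end{equation}
In particular, $\cH$ is closed under Schur multiplication by
$B^{(-)}=\Theta(A^{-1})$. Since $(C^{-1},B^{(-)T})$ is a one-sided Jones
pair and $C^{-1}=n^{-1}C^{(-)}$, each $q^{(-)}_{xy}$ is an eigenvector of
$C^{-1}$. So $\cH$ is also closed under right multiplication by $C^{-1}$.
Putting $w=x$ in (\ref{entry}) gives
\[
\Phi(H)=\frac{n}{A_{1,1}}\;B^{(-)}\circ\bigl((B^{(-)}\circ H)\,C^{-1}\bigr).
\]
Hence $\Phi$ maps $\cH$ into itself and is injective.

Now let $S\in\cH$, and write $S=\Phi(H)$. Applying
Lemma~\ref{lem_Exchange}(b) to the pair $S,\Phi(S)$, and then
Lemma~\ref{lem_Exchange}(a) to the pair $H,S$, we get
\[
H\,\Phi(S)^Tp_{xy}=nS_{x,y}\,Hq^{(-)}_{xy}=nS_{x,y}^2\,p_{xy}.
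\]
Therefore $S\circ S\in\cN'_{A,B}$. Let $N_1,\ldots,N_r$ be the basis of
$01$-matrices of $\cN'_{A,B}$. By (\ref{module}), the space $\cH$ is the
direct sum of its subspaces $N_i\circ\cH$. If $S\in N_i\circ\cH$, then
$S\circ S$ is a multiple of $N_i$. So if $S$ vanishes at one position in the
support of $N_i$, then $S=0$. It follows that $\dim(N_i\circ\cH)\le1$, and
$h\le r$.

Finally, (\ref{module}) gives
$\Phi^2(\Theta(R)\circ H)=\Theta(R^T)\circ\Phi^2(H)$. Hence $\Phi^4$
commutes with Schur multiplication by each $N_i$, and it preserves each of
the subspaces $N_i\circ\cH$. \eop

\subsection{The Dimension}

The following is the first part of \cite[Lemma 6.2.2]{Chan}. We include the
proof to show that it needs only one side.

\begin{lemma}
\label{lem_F}
If $F\in\cN_A$, then $B^{-1}FB\in\cN_{B^{(-)T}}$ and
$\Theta_{B^{(-)T}}(B^{-1}FB)=\Theta_A(F)$.
\end{lemma}
\pf Fix $y$. Let $X=\diag(Ae_y)$, $Y=\diag(B^Te_y)$ and
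$Z=\diag(\Theta_A(F)e_y)$. Then $FX^{-1}A=X^{-1}AZ$. Lemma~\ref{lem_Star}
says that $X^{-1}AX=BYB^{-1}$. Hence
\[
(B^{-1}FB)\,YB^{-1}=YB^{-1}Z.
\]
The $x$-th column of $YB^{-1}$ is $n^{-1}B^{(-)T}e_x\circ B^Te_y$, so the
lemma follows. \eop

For $\lambda\neq0$, let $V_\lambda$ be the spin model formed from the Jones
triple $(\lambda A,\lambda B,\lambda C)$.

\begin{theorem}
\label{thm_Dim}
For every Jones triple,
\[
\dim\cN_V=3r+\dim\ker(\Phi^4-n^6).
\]
In particular $3r\le\dim\cN_V\le3r+h\le4r$. Moreover,
\[
\sum_{\lambda\neq0}\bigl(\dim\cN_{V_\lambda}-3r\bigr)=16h.
\]
\end{theorem}
\pf For $u,v\in\com^n$, let $[u,v]_\pm$ be the vector with blocks
$(u,\pm u,v,\pm v)$. Let $i=(\alpha,s,x)$, $j=(\beta,t,y)$ and
$\varepsilon=(-1)^{s+t}$. Up to a non-zero scalar, $Ve_i\circ V^{(-)}e_j$
equals
\[
\begin{array}{ll}
{[Ae_x\circ A^{(-)}e_y,\ \varepsilon\,B^{(-)T}e_x\circ B^Te_y]_+}
&\text{if }(\alpha,\beta)=(0,0),\\[3pt]
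{[B^{(-)}e_x\circ Be_y,\ \varepsilon\,Ce_x\circ C^{(-)}e_y]_+}
&\text{if }(\alpha,\beta)=(1,1),\\[3pt]
{[np_{xy},\ \varepsilon\,q^{(-)}_{xy}]_-}
&\text{if }(\alpha,\beta)=(0,1),\\[3pt]
{[p^{(-)}_{yx},\ \varepsilon\,nq_{yx}]_-}
&\text{if }(\alpha,\beta)=(1,0).
\end{array}
\]
The permutation matrix $\sigma$ that sends $[u,v]_\pm$ to $\pm[u,v]_\pm$
therefore lies in $\cN_V$, and so it commutes with $\cN_V$. The matrix
$\rho=\diag(I_{2n},-I_{2n})$ permutes the listed vectors by changing the
sign of $\varepsilon$, so $\rho\,\cN_V\rho=\cN_V$. Let
$K=\bigl(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\bigr)$. Multiplying
by $\frac12(I\pm\sigma)$ and using the maps
$Z\mapsto\frac12(Z\pm\rho Z\rho)$, we see that
$\cN_V=\cV_1\oplus\cV_2\oplus\cV_3\oplus\cV_4$. Here the summands consist of
the members of $\cN_V$ that have, in this order, the forms
\[
\begin{pmatrix}J_2\otimes F&0\\0&J_2\otimes F'\end{pmatrix},\qquad
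\begin{pmatrix}K\otimes R&0\\0&K\otimes R'\end{pmatrix},
\]
\[
\begin{pmatrix}0&J_2\otimes G\\J_2\otimes G'&0\end{pmatrix},\qquad
\begin{pmatrix}0&K\otimes H\\K\otimes H'&0\end{pmatrix}.
\]

A matrix of the first form lies in $\cN_V$ if and only if
\[
\Theta_A(F)=\Theta_{B^{(-)T}}(F')\quad\text{and}\quad
\Theta_{B^{(-)}}(F)=\Theta_C(F'),
\]
where each term is required to be defined. By Lemma~\ref{lem_F}, the first
equation holds exactly when $F\in\cN_A$ and $F'=B^{-1}FB$. In that case
$F'\in\cN_{B^T}=\cN_C$. Since $F$ commutes with $BB^T\in\cN_A$, we also have
$B^{-T}F'B^T=F$. So the second equation follows from Lemma~\ref{lem_F}
applied to $(C,B^T,A)$. Thus $\dim\cV_1=r$.

Since $V\in\cN_V$, Schur multiplication by $V$ maps $\cV_1$ into $\cV_2$ and
$\cV_2$ into $\cV_1$. It is injective, so $\dim\cV_2=r$.

A member of $\cV_2$ annihilates the vectors $[u,v]_+$ and commutes with
$\rho$. Its eigenvalues are therefore zero when $\alpha=\beta$, and do not
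depend on $\varepsilon$. So $\Theta_V$ maps $\cV_2$ into $\cV_3$. A member
of $\cV_3$ annihilates the vectors $[u,v]_-$ and anticommutes with $\rho$.
Its eigenvalues are zero when $\alpha\neq\beta$, and change sign with
$\varepsilon$. So $\Theta_V$ maps $\cV_3$ into $\cV_2$. Hence
$\dim\cV_3=r$.

A matrix of the fourth form sends $[u,v]_-$ to $2[Hv,H'u]_-$ and annihilates
$[u,v]_+$. It lies in $\cN_V$ if and only if there are matrices $S$ and $S'$
such that, for all $x$ and $y$,
\begin{align*}
Hq^{(-)}_{xy}&=nS_{x,y}\,p_{xy},&H'p_{xy}&=n^{-1}S_{x,y}\,q^{(-)}_{xy},\\
H'p^{(-)}_{xy}&=nS'_{x,y}\,q_{xy},&Hq_{xy}&=n^{-1}S'_{x,y}\,p^{(-)}_{xy}.
\end{align*}
By parts (a), (b), (d) and (c) of Lemma~\ref{lem_Exchange}, in this order,
these equations say that $H$, $S$, $(H')^T$ and $S'$ lie in $\cH$ and
\[
\Phi(H)=nS,\quad \Phi(S)=n^2(H')^T,\quad \Phi((H')^T)=nS',\quad
\Phi(S')=n^2H.
\]
So $H$ determines the other three matrices, and the only condition on
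$H\in\cH$ is that $\Phi^4(H)=n^6H$. This proves the formula for
$\dim\cN_V$.

Multiplying the triple by $\lambda$ leaves $r$ and $\cH$ unchanged, and
multiplies $\Phi$ by $\lambda^{-4}$. Thus $\dim\cN_{V_\lambda}-3r$ is the
multiplicity of $n^6\lambda^{16}$ as an eigenvalue of $\Phi^4$. As $\Phi^4$
is invertible and diagonalizable, these multiplicities sum to $16h$. \eop

\subsection{Chan's Conjecture}

The value $4r$ does occur. Let $W$ be a symmetric spin model with loop
variable $d$, and take $A=C=d^{-1}W$ and $B=W^{(-)}$. Then
$q^{(-)}_{xy}=np_{xy}$, so $\cH=\cN_W$ and $\Phi=n\Theta_W$. Since
$\Theta_W^2(R)=nR^T$ \cite[Theorem 3.2.2]{Chan}, we have $\Phi^4=n^6$ and
$\dim\cN_V=4r$.

On the other hand, Theorem~\ref{thm_Dim} shows that for every invertible
Jones pair, $\dim\cN_{V_\lambda}=3r$ for all but at most $16r$ values of
$\lambda$. So the conjecture as stated is false, because it is sensitive to
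scaling. One might hope that it holds after a suitable gauge
transformation. This too is false.

\begin{theorem}
\label{thm_Counter}
Let $k=2^m\ge4$. Let $f(0)=t$, where $t$ is neither zero nor a root of
unity, and let $f(a)=1$ for $a\neq0$. For every Jones triple whose first two
matrices form a gauge transform of $(A_f,B_f)$, we have $r=2k-1$. Moreover:
\begin{enumerate}[(a)]
\item if $k=4$, then $h=6$ and $\dim\cN_V\le4r-1$;
\item if $k\ge8$, then $h=0$ and $\dim\cN_V=3r$.
\end{enumerate}
\end{theorem}
\pf Under a gauge transformation $(\lambda DAD^{-1},\lambda BP)$,
Lemma~\ref{lem_CGM}(c) shows that $C$ is replaced by a diagonal conjugate of
$\lambda P^TCP$. Up to scalars and a common relabelling, the vectors
$p_{xy}$ are then multiplied by one fixed invertible matrix, and the vectors
$q^{(-)}_{xy}$ by another. So $r$ and $h$ are unchanged, and it suffices to
consider $(A_f,B_f,A_f)$. For this triple $q_{xy}=p_{xy}$.

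For $\eta=\pm1$, let $\cH_\eta$ be the space of matrices that send the
entrywise $\eta$-th power of $p_{xy}$ to a multiple of $p_{xy}$, for all $x$
and $y$. Then $\cH_1=\cN_{A_f,B_f}$ and $\cH_{-1}=\cH$.

Write $x=(a,s)$, $y=(a+b,s+u)$ and $\varphi_b(e)=f(e)f(e+b)$. Up to a
scalar, the $(e,v)$-entry of $p_{xy}$ is
\[
\varphi_b(e+a)\,(-1)^{u\cdot e}\,(-1)^{b\cdot v}.
\]
Let $\chi_b$ be the character $v\mapsto(-1)^{b\cdot v}$. For fixed $a$ and
$b$, these vectors form a basis of $\com^G\otimes\chi_b$ as $u$ varies, and
so do their Schur inverses. Hence a member of $\cH_\eta$ is a direct sum of
$k\times k$ matrices $H_b$, one for each $b\in G$. The condition on $H_b$ is
that, for each $a$, the matrix with entries
\[
(H_b)_{e,e'}\;\varphi_b(e'+a)^\eta\big/\varphi_b(e+a)
\]
has all characters of $G$ as eigenvectors. Equivalently, its entries depend
only on $c=e+e'$. So for each $c$, the function $e\mapsto(H_b)_{e,e+c}$ must
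be a multiple of every translate of
\[
\psi(e)=\varphi_b(e)\big/\varphi_b(e+c)^\eta=t^{g(e)},\qquad
g=1_0+1_b-\eta\,(1_c+1_{b+c}).
\]
Here $1_a$ is the indicator function of $\{a\}$. Thus $\dim\cH_\eta$ is the
number of pairs $(b,c)$ for which all translates of $\psi$ are proportional.
Since $t$ is not a root of unity, this happens exactly when $g(e+a)-g(e)$ is
independent of $e$ for each $a$. These differences sum to zero over $e$, so
the condition is that $g$ is constant.

For $\eta=1$, the values of $g$ sum to zero, and $g=0$ exactly when
$c\in\{0,b\}$. This gives $r=2k-1$. For $\eta=-1$, the values of $g$ are
non-negative integers that sum to four. If $k=4$, then $g$ is constant
exactly when $b$ and $c$ are linearly independent, which gives six pairs. If
$k\ge8$, then $g$ is never constant. Now apply Theorem~\ref{thm_Dim}. \eop

When $k=4$ we have $0<h<r$, so some $V_\lambda$ has a Nomura algebra of
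dimension strictly between $3r$ and $4r$.

\section{Remaining Questions}

Theorem~\ref{thm_V} covers all invertible one-sided Jones pairs. However, we
do not know whether each of them is gauge equivalent to an invertible Jones
pair. By Lemma~\ref{lem_CGM}(c), this asks whether $C$ is always a diagonal
conjugate of $PAP^T$ for some permutation matrix $P$. Theorem~\ref{thm_C}
shows only that $A$ and $C$ are similar.

Up to odd-gauge equivalence, which is the setting of Chan's theorem, we have
shown that $4n$ is the exact answer for every $n$. When all gauge
transformations are allowed, we have shown this only for multiples of $16$.
We have not determined the best order for the other values of $n$.

\end{document}
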